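\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sX}{\mathsf X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bz}{\mathbf z}
\newcommand{\bth}{\boldsymbol\theta}
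\newcommand{\mot}{\mathrm{mot}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Symbl}{Symbl}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Euler systems for $\GSp_4\times\GL_2$ without Borel ordinarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi_1\otimes\Pi_2$ be a non-endoscopic cohomological cuspidal automorphic representation of $\GSp_4\times\GL_2$. We construct integral Euler systems for its Galois representation when $\Pi_1$ is ordinary at $p$ for one of the two maximal parabolic subgroups. Nothing is assumed about $\Pi_2$ at $p$, and both factors may be ramified there. Up to a factor at $p$, finitely many of these Euler systems account for the motivic classes in all cyclotomic twists. The wild norm relations come from the $p$-adic representation theory of $\GL_2(\QQ_p)$.
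\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Recent progress on norm relations}
Hsu, Jin and Sakamoto \cite{HJS}, following the method of Loeffler, Skinner and Zerbes \cite{LSZ}, constructed an Euler system for $\GSp_4\times\GL_2$ from pushforwards of Eisenstein classes. Their automorphic representation is unramified and Borel ordinary at $p$. The second hypothesis consists of three conditions: the $\GSp_4$ factor is Siegel ordinary, it is Klingen ordinary, and the $\GL_2$ factor is ordinary.

The tame half of their theorem has since been strengthened. Groutides \cite{Gr} proved the tame relations in motivic cohomology, including small weights left out in \cite{HJS}, and Cai, Fan and Lai \cite{CFL} related them to harmonic analysis on spherical varieties. The wild half rests on inverting a Hecke operator at $p$. Loeffler \cite{Lo} explained this step by an open orbit on a flag variety, and the resulting classes vary in ordinary families \cite{LRZ}. They were applied to the Bloch--Kato conjecture in \cite{LZ2}. At small positive slope, the method of Rockwood \cite{Ro} gives classes whose denominators grow along the cyclotomic tower; see \cite{LZ3} for the use of such classes. At infinite slope the Hecke operator cannot be inverted at all.

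Without ordinarity, one cannot expect motivic classes to be both integral and norm compatible. By a theorem of Berger \cite{Be1}, the localization at $p$ of such a family comes, up to torsion, from a subrepresentation with positive Hodge--Tate weights; compare \cite{LZ1}. Perrin-Riou's conjecture on Euler systems of higher rank \cite{PR} suggests a substitute: the motivic classes should be combinations of finitely many integral Euler systems, with coefficients that are local at $p$. For Beilinson--Flach classes, this is the signed decomposition studied in \cite{BLLV}. We prove a statement of this kind for $\GSp_4\times\GL_2$.

\subsection{Outline of main results and the proofs}
Let $\Pi=\Pi_1\otimes\Pi_2$ be a unitary cuspidal automorphic representation of $\GSp_4\times\GL_2$, in the discrete series of weight $(k_1,k_2,k)$ at infinity, where $k_1\ge k_2\ge3$ and $k\ge2$. Let $p$ be any prime, let $W_\Pi$ be the associated $8$-dimensional $p$-adic Galois representation, and put $P_\ell(x)=\det(1-x\Frob_\ell^{-1}\mid W_\Pi)$. Fix a nonempty finite set $\Sigma\not\ni p$ containing the other ramified primes, test data at $\Sigma$, and an integer $e>1$ prime to $6p$ and to $\Sigma$. As in the construction in \cite[\S8.1]{HJS}, $M$ runs over square-free integers prime to $ep$ and to $\Sigma$, and $r$ runs over the integers with
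\[
\max(0,1-k_2+k)\le r\le\min(k_1-k_2,k-2).
\]
Let $\chi$ be a finite order character of $\Gal(\QQ(\mu_{p^\infty})/\QQ)$. For any choice $\delta$ of test data at $p$, the motivic symbol map of \cite{HJS} gives classes
\[
z^\mot_M(r,\chi,\delta)\in H^1(\QQ(\mu_M),W_\Pi^*(2-k_2-r)\otimes\chi)
\]
(Definition \ref{def:mot}). We write $\sigma_\ell$ for the arithmetic Frobenius at $\ell$ in a cyclotomic field.

\begin{mthm}
Suppose that $\Pi_1$ is non-endoscopic in the sense of \cite{LSZ}, and that it is Siegel ordinary or Klingen ordinary at $p$. Then there are a Galois-stable lattice $T_\Pi^*\subset W_\Pi^*$, an integer $d$, and classes
\[
z^{[i,r]}_{Mp^m}\in H^1(\QQ(\mu_{Mp^m}),T_\Pi^*(2-k_2-r))\qquad(1\le i\le d,\ m\ge0)
\]
with the following properties.
\begin{enumerate}
\item For each $i$ and $r$ they form an Euler system:
\[
\begin{array}{ll}
\text{(wild norm relation)}&\cores^{\QQ(\mu_{Mp^{m+1}})}_{\QQ(\mu_{Mp^m})}z^{[i,r]}_{Mp^{m+1}}=z^{[i,r]}_{Mp^m},\\[8pt]
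\text{(tame norm relation)}&\cores^{\QQ(\mu_{\ell Mp^m})}_{\QQ(\mu_{Mp^m})}z^{[i,r]}_{\ell Mp^m}=P_\ell(\ell^{1-k_2-r}\sigma_\ell^{-1})\,z^{[i,r]}_{Mp^m}.
\end{array}
\]
The systems for different $r$ are Tate twists of one another.
\item Let $z_M^{[i,r]}(\chi)$ be the specialization of $(z^{[i,r]}_{Mp^m})_m$ at $\chi$. For every $(r,\chi)$ there is a nonzero polynomial $\cE_{r,\chi}$ such that, for every $\delta$,
\[
\cE_{r,\chi}(\sigma_p^{-1})\,z^\mot_M(r,\chi,\delta)=\sum_{i=1}^dA_i(\sigma_p^{-1})\,z_M^{[i,r]}(\chi)\qquad\text{for all }M.
\]
Here the $A_i$ are Laurent series whose coefficients tend to $0$, and they do not depend on $M$.
\item We have $\cE_{r,\chi}=1$ for all but finitely many $\chi$. If $\Pi$ is unramified at $p$ and $2r<k_1-k_2+k-2$, then $\cE_{r,\chi}$ vanishes at no root of unity, for any $\chi$.
\end{enumerate}
\end{mthm}

Thus only one of the three ordinarity conditions is kept, $\Pi_{1,p}$ may be ramified, and $\Pi_{2,p}$ is arbitrary, for example supercuspidal. The zero classes satisfy (1), so the content of the theorem lies in (1) together with (2) and (3). If the motivic classes are nonzero for infinitely many $\chi$, then one of our Euler systems is nonzero. Under the last hypothesis of (3), every class $z_1^\mot(r,1,\delta)$ is, up to a nonzero scalar, the bottom class of an integral Euler system.

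We expect the theorem to hold with no hypothesis at $p$, but we do not prove this. The case where $\Pi_1$ is ordinary for neither parabolic would require an analogue of Proposition \ref{modp} for $\GSp_4(\QQ_p)$. As in \cite{HJS}, we do not prove that the motivic classes are nonzero.

\subsubsection*{Construction of Euler system classes}
We push forward Siegel units and take the ordinary part for a maximal parabolic subgroup of $\GSp_4$. The Levi subgroup which remains is, up to its center, $\GL_2\times\GL_2$, and the stabilizer of the open orbit is a diagonal mirabolic subgroup $S$. Completed cohomology gives two Banach representations $\hat\tau_1,\hat\tau_2$ of $\GL_2(\QQ_p)$. We attach a Galois cohomology class to every vector of $\hat\tau_1\hot\hat\tau_2$ which is fixed by an open subgroup of $S$, and likewise after twisting. Locally algebraic vectors give the motivic classes.

The use of Banach representations is modeled on the treatments of Kato's Euler system by Colmez and Wang \cite{CW} and by Nakamura \cite{Na}. The use of the open orbit comes from \cite{Lo}, and ordinary parts are due to Hida and Emerton \cite{Em}.

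\subsubsection*{Norm relations}
An invariant vector with coefficients in the Iwasawa algebra gives classes satisfying the wild relation. Using $(\varphi,\Gamma)$-modules, we show that such vectors form a finitely generated module, and that every invariant vector is a specialization of one of them after applying a polynomial. For the tame relation we prove an exact identity of integral test functions by unfolding Novodvorsky's integral. This part is close to \cite{HJS,Gr}. We include a short proof because we need the identity on torsion classes.

\subsection{Organization}
Section \ref{sec:symbl} sets up the integral symbol map, and Section \ref{sec:rep} collects the representation theory at $p$. The local results behind the two norm relations are in Section \ref{sec:local}. Section \ref{sec:ord} treats ordinary cohomology, and Section \ref{sec:ES} proves the Main Theorem.

\section{General Notations}
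\begin{itemize}
\item $E/\QQ_p$ is a sufficiently large finite extension, with integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. We fix $\overline\QQ_p\cong\mathbb C$. The cyclotomic character is $\varepsilon$.

\item $G=G_1\times G_2=\GSp_4\times\GL_2$ and $\mu(g_1,g_2)=\det g_2$. The symplectic basis satisfies $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$. The group $H=\GL_2\times_{\GL_1}\GL_2$ embeds in $G$: a pair $(h_1,h_2)$ acts by $h_1$ on $e_1,e_4$ and by $h_2$ on $e_2,e_3$, and it maps to $h_2\in G_2$. The Shimura variety of the fiber product used in \cite{HJS} is open and closed in that of $G$.

\item $Q\subset H$ is the subgroup where $h_1=\mat**01$, and $m(h)=(\diag(\det h,1),h)\in Q$ for $h\in\GL_2$. The upper unipotent subgroups are $N_H\subset N_G$.

\item $X$ is the affine variety of pairs $[y,g]$, with $y$ a row vector of length $2$ and $g\in G$, modulo $[yh_1,g]=[y,hg]$ for $h\in H$. The orbit of $x_0=[(0,1),1]$ is $X^\bullet=Q\backslash G$, and its complement is the zero section $H\backslash G$. Put $\Phi_{0,\ell}=\ch[\ZZ_\ell^2,G(\ZZ_\ell)]$.

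\item $Y=Y_1\times Y_2$ is the Shimura variety of $G$, with the conventions of \cite{LSZ,HJS}, and $\overline Y=Y_{\overline\QQ}$. Levels are neat. Absolute \'etale cohomology is that of the standard smooth model over $\ZZ[1/n_0]$, where $n_0$ is divisible by $ep$ and by the primes where the level or the test data ramify. It is finite for finite coefficients. We write $\Tr$ for pushforward in the level and for the corresponding sum over cosets.

\item We identify $\Af^\times/\QQ_{>0}^\times$ with $\Gal(\QQ^{\rm ab}/\QQ)$, sending uniformizers to arithmetic Frobenius elements. If $B$ is a finite module for this group, the equivariant sheaf attached to $B\circ\mu$ is the pullback of $B$ from the base.

\item Put $a=k_2-3$, $b=k_1-k_2$, $c=k-2$ and $\kappa=b+c-2r\ge0$. Let $W=W_1\otimes W_2$ be the dual of the algebraic representation $W^{a,b,c}$ of \cite[\S3]{HJS}. We use the same letter for a representation and its sheaf.

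\item We use the following facts from \cite{We}, \cite[\S10]{LSZ} and \cite[\S8.3]{HJS}. Let $\pi_1,\pi_2$ be the twists of $\Pi_{1,f},\Pi_{2,f}$ by the powers $-(2a+b)/2$ and $-c/2$ of the norm of the multiplier, and let $\pi=\pi_1\otimes\pi_2$. There are equivariant projections
\[
\pr_1\colon H^3(\overline Y_1,W_1(3))\to\pi_1^\vee\otimes V_1,\qquad
\pr_2\colon H^1(\overline Y_2,W_2)\to\pi_2^\vee\otimes V_2,
\]
where $V=V_1\otimes V_2=W_\Pi^*(-1)$ and $L(s,\pi_\ell)^{-1}=P_\ell(\ell^{-2-s})$. The Hecke eigensystem of $\pi^\vee$ occurs in $H^*(\overline Y,W)$ only in degree $4$. The unramified components of $\Pi$ are tempered. We fix Galois-stable lattices $T_i\subset V_i$ and put $T=T_1\otimes T_2=T_\Pi^*(-1)$.

\item $\Gamma=1+2p\ZZ_p$ has topological generator $\gamma$, and $\Lambda=\cO[[\Gamma]]$ has maximal ideal $\fm$. Put $\Delta_M=\Gal(\QQ(\mu_M)/\QQ)$ and $\Lambda_M=\cO[[\ZZ_p^\times\times\Delta_M]]\supset\Lambda$, with the tautological Galois action. Under Shapiro's lemma, multiplication by a group element $[\sigma]$ corresponds to the action of $\sigma^{-1}$.
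\end{itemize}

\section{The symbol map}\label{sec:symbl}

\subsection{Integral symbols}
We use the formulation by functions on $X$, as in \cite{CFL}. All data are spherical at the primes dividing $e$. Let $\Phi\in C_c^\infty(X(\Af),\ZZ)^K$ be supported in $X^\bullet$ at $p$. Then $\Phi_g(y)=\Phi[y,g]$ is a Schwartz function vanishing at $0$. It has a Siegel unit ${}_eg_{\Phi_g}$, which depends additively and equivariantly on $\Phi_g$ \cite[Proposition 7.1.2]{LSZ}. We pull back its Kummer class from the first factor of $H$ and set
\[
\Symbl(\Phi)=\sum_{g\in H(\Af)\backslash G(\Af)/K}(\iota_g)_*({}_eg_{\Phi_g})\in H^5(Y(K),\cO/\varpi^n(3)).
\]
Here $\iota_g\colon Y_H(H\cap gKg^{-1})\to Y(K)$ is the finite map given by $g$. We extend $\cO$-linearly.

\begin{lem}\label{mackey}
$\Symbl$ commutes with pullback, trace and translation by $G(\Af^{(e)})$.
\end{lem}
\begin{proof}
Translation and trace follow from the equivariance of Siegel units and the functoriality of pushforward. For $K'\subset K$, the base change of $\iota_g$ to $Y(K')$ is the disjoint union of the maps $\iota_{g'}$ for $g'\in H\backslash HgK/K'$. This gives the statement for pullback.
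\end{proof}

Let $B$ be a finite $\cO[K_p]$-module. An equivariant $B$-valued function supported on one orbit $xK_p\subset X^\bullet(\QQ_p)$ is determined by its value $w$ at $x$. It equals $\Tr_{K'}^{K_p}(\ch(xK')\otimes w)$, for any open $K'\subset K_p$ which fixes $w$ and contains the stabilizer of $x$. Given tame data $\Phi^p$, define its symbol to be
\[
\Tr_{K'}^{K_p}\bigl(\Symbl(\Phi^p\otimes\ch(xK'))\cup w\bigr)\in H^5(Y(K),B(3)).
\]
By Lemma \ref{mackey} this is independent of $K'$ and $x$. It is functorial in $B$, and the lemma continues to hold; for pullback, apply the double coset formula on both sides. Passing to the limit, we may use $p$-adic coefficients.

\subsection{Eisenstein classes}
Replace the Siegel units by the motivic Eisenstein classes of weight $\kappa$, smoothed by $e^2-e^{-\kappa}\diag(e,e)^{-1}$, and apply the branching map $\mathrm{br}$ of \cite[\S3.2]{HJS}. This gives the motivic symbol map of \cite{HJS}, in the present notation. We write
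\[
\Symbl^{[r]}(\Phi)\in H^5(Y(K),W\otimes\mu^{a+r}(3))
\]
for its \'etale realization. When $\kappa>0$, no condition on the support of $\Phi$ is needed. Let $F_r\colon X\to W\otimes\mu^{a+r}$ be the equivariant algebraic function $F_r[y,g]=g^{-1}\mathrm{br}(y^{\otimes\kappa})$.

\begin{lem}\label{kings}
After scaling $F_r$ by a nonzero constant, $\Symbl^{[r]}(\Phi)=\Symbl(\Phi F_r)$ for all $\Phi$ supported in $X^\bullet$ at $p$.
\end{lem}
\begin{proof}
By the projection formula it suffices to work on the modular curve. There both sides are linear and equivariant in the Schwartz function. So it suffices to treat $\ch((0,1)+n\widehat\ZZ^2)$ with $p\mid n$ and $(n,e)=1$. This case is the theorem of Kings that the smoothed \'etale Eisenstein class of weight $\kappa$ is the $\kappa$-th moment of the norm compatible system $({}_eg_{0,1/np^j})_j$; see \cite{Ki} and \cite[\S4]{KLZ}.
\end{proof}

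\section{Local Representation Theory}\label{sec:rep}
In this section, groups and varieties stand for their $\QQ_p$-points. The modulus character of a group $A$ is $\delta_A=|\det\mathrm{Ad}|$.

\subsection{Parabolic subgroups and ordinarity}
We place the parabolic $P_1=L_1N\subset G_1$ in general position with respect to $Q$. Put $P=P_1\times G_2$, $L=L_1\times G_2$ and $S=Q\cap P$.
\begin{itemize}
\item In the Siegel case, $P_1$ stabilizes the plane $\langle e_1+e_2,e_4-e_3\rangle$, and $L_1$ also stabilizes $\langle e_1-e_2,e_4+e_3\rangle$. Then $S$ consists of the pairs $[t,\beta]=\bigl(\mat t\beta01,\mat t{-\beta}01\bigr)$.
\item In the Klingen case, $P_1$ stabilizes the line $\langle e_2+e_4\rangle$, and $L_1$ also stabilizes $\langle e_1\rangle$. Then $S$ consists of the pairs $[t,\beta]=\bigl(\mat{t^{-1}}001,t^{-1}\mat t\beta01\bigr)$.
\end{itemize}
In both cases $x_0P$ is open in $X$, we have $S\subset L$ and $L_1\cong\GL_2\times\GL_1$, and $\mu[t,\beta]=t^{\pm1}$. In suitable bases, $[t,\beta]$ maps to a central multiple of $\mat t\beta01$ in each $\GL_2$ factor of $L$.

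For a smooth representation $\rho$ of $G_1$, let $\mathsf J(\rho)=\varinjlim_{N'}\rho^{N'}$. The limit runs over increasing compact open subgroups $N'\subset N$, along trace maps. Thus $\mathsf J(\rho)\cong\rho_N\otimes\delta_P^{-1}$. Put $\overline W_1=(W_1)_N$.

\begin{defn}
$\Pi_1$ is \emph{ordinary for $P_1$} if $\mathsf J(\pi_{1,p}^\vee)$ has an irreducible quotient $\tau_1^\vee$ such that the central character of $\overline W_1\otimes\tau_1$ takes values in $\cO^\times$.
\end{defn}

This is the usual condition that the integrally normalized Hecke operator for $P_1$ has a unit eigenvalue. We fix such a $\tau_1$. Put $\tau_2=\pi_{2,p}$, $\overline W_2=W_2$ and $\tau_i^\alg=\overline W_i\otimes\tau_i$. Write $\tau=\tau_1\otimes\tau_2$ and $\overline W=\overline W_1\otimes\overline W_2$.

If $\Pi$ is unramified at $p$, temperedness shows that each $\tau_i$ is an irreducible principal series. After ordering the inducing characters, $\tau$ is a space of sections on $\mathbb P^1\times\mathbb P^1$. In this case $\tau^\circ\subset\tau$ denotes the sections with compact support in the open $S$-orbit $\{(x,y)\in\QQ_p^2:x\ne y\}$.

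\subsection{Reduction to the open orbit}
Fix $r$ and $\chi$. Let $\bth=E[u^{\pm1}]$, with $g\in G$ acting by $\chi(\mu(g))|\mu(g)|^{a+r}u^{v_p(\mu(g))}$. Let $\cN$ be an $E[u^{\pm1}]$-module, and let
\[
\fz\colon C_c^\infty(X)\otimes\bth\to\pi_p^\vee\otimes\cN
\]
be $u$-linear and $G$-equivariant. When $\kappa=0$ we read $X^\bullet$ for $X$. Restrict $\fz$ to $x_0P$ and project to $\tau^\vee\delta_P$. Frobenius reciprocity gives an $S$-invariant map $\lambda\colon\tau\otimes\delta_S^{-1}\otimes\bth\to\cN$. For $\xi\in\tau$ and small compact open $J\subset L$, the value $\lambda(\xi)$ is a nonzero rational multiple of $\langle\fz(\ch(x_0N'J)),\xi\rangle$.

\begin{prop}\label{orbits}
The following polynomials can be chosen independently of $\cN$ and $\fz$.
\begin{enumerate}
\item There is a nonzero polynomial $\cE'$, equal to $1$ for all but finitely many $\chi$, such that $\lambda=0$ implies $\cE'(u)\fz=0$.
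\item If $\Pi$ is unramified at $p$ and $\kappa>0$, there is a polynomial $\cE''$, vanishing at no root of unity, such that $\lambda(\tau^\circ)=0$ implies $\cE''(u)\fz=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\pi_p^\vee$ is absolutely irreducible, it suffices to kill the projection of $\fz$ to $\tau^\vee\delta_P\otimes\cN$. Filter $C_c^\infty(X)$ by the $P$-orbits in $X^\bullet$ and the zero section. We find a polynomial for each stratum other than $x_0P$ and take the product.

The $P$-orbits in $X^\bullet$ are the $Q$-orbits on isotropic lines or planes. For lines, they are read off from the coordinates. An isotropic plane is either a graph between $\langle e_1,e_4\rangle$ and $\langle e_2,e_3\rangle$, which is the open orbit, or a sum of two lines. The table lists the non-open orbits. Put $\nu_1(t)=m(\diag(t,1))$ and $\nu_2(t)=m(\diag(1,t))$.
\[
\begin{array}{l|l|c|c|c}
&x&U_x&\nu&\epsilon_x\\\hline
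\text{Klingen}&\langle e_1\rangle&1&\nu_1\nu_2&0\\
&\langle e_4\rangle&1&\nu_1\nu_2&1\\
&\langle e_2\rangle,\ \langle e_1+e_2\rangle&N_H&\nu_1&0\\\hline
\text{Siegel}&\langle e_1,e_2\rangle&m\mat1*01&\nu_1&0\\
&\langle e_4,e_2\rangle&m\mat1*01&\nu_2&1
\end{array}
\]
Conjugate $P$ to the stabilizer of $x$, and put $Q_x=Q\cap P$. A map on the stratum amounts to a $Q_x$-invariant map $\tau\otimes\delta_{Q_x}^{-1}\otimes\bth\to\cN$. The group $Q_x$ contains $U_x$ and $\nu$, and $\mu\circ\nu\ne1$. In each $\GL_2$ factor of the Levi quotient, either $\nu$ is central and $U_x$ is trivial, or $U_x$ contains a subgroup mapping onto a maximal unipotent subgroup of that factor. Jacquet modules for $\GL_2$ are finite dimensional. So $\nu(\QQ_p^\times)$ acts on $\tau_{U_x}$ through a finite dimensional algebra.

The minimal polynomial of $\nu(p)$ therefore gives a nonzero polynomial in $u$ which kills the map. An open subgroup of $\nu(\ZZ_p^\times)$, independent of $\chi$, acts trivially on $\tau_{U_x}$. So the map is zero when $\chi$ has large conductor. The zero section is treated in the same way, using the center of $H$, which acts trivially on it. This proves (1).

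In (2), the exponents of $\tau$ are $\delta_{B_0}^{1/2}$ times a unitary character times $|\mu|^{-(2a+b+c)/2}$, where $B_0\subset P$ is a Borel subgroup containing $U_x$ and $\nu$. Define $\epsilon_x$ by
\[
\delta_{Q_x}\delta_{B_0}^{-1/2}\circ\nu=|\mu\circ\nu|^{\epsilon_x}.
\]
Summing roots gives the values in the table. The zeros of the polynomial for $x$ have complex absolute value $p^{-\epsilon_x-\kappa/2}<1$. For the zero section the same holds with $\epsilon=0$.

It remains to kill $\lambda$, which now factors through $\tau/\tau^\circ$. This quotient is filtered by the $S$-orbits of $(0,0)$, $(0,\infty)$, $(\infty,0)$ and $(\infty,\infty)$. The same calculation applies, with $\nu(t)=[t,0]$, with $B_0$ given by the point, and with $Q_x=S\cap B_0$. The values of $\epsilon$ are $1,0,0,0$ in the Siegel case and $0,1,1,1$ in the Klingen case. Again no zero is a root of unity.
\end{proof}

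\subsection{Banach representations of $\GL_2(\QQ_p)$}
Let $\rho$ be an absolutely irreducible locally algebraic representation of $\GL_2(\QQ_p)$. Let $\rho\to\hat\rho$ be an equivariant map with dense image to an admissible unitary Banach representation, with unit ball $\Theta$.

\begin{lem}\label{length}
$\Theta/\varpi$ has finite length.
\end{lem}
\begin{proof}
By admissibility $\Hom_{\GL_2}(\rho,\hat\rho)$ is finite dimensional. By density, $\mathrm{End}_{\GL_2}(\Theta)$ is then finite over $\cO$. The representation $\Theta/\varpi$ is admissible with a central character, so it meets finitely many blocks.

Let $\mathsf P$ be the projective generator of one of them in the dual category, and let $\Theta^d=\Hom_\cO(\Theta,\cO)$. The module $\Hom(\mathsf P,\Theta^d)$ is finitely generated over $\mathrm{End}(\mathsf P)$ by \cite[Proposition 4.17]{Pa}. That ring is finite over the center of the block by \cite[Theorem 1.1]{PT}. The center acts through $\mathrm{End}_{\GL_2}(\Theta)$. Hence $\Hom(\mathsf P,\Theta^d)$ is finite over $\cO$, and its reduction modulo $\varpi$ bounds the multiplicities of the irreducible objects of the block.
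\end{proof}

\begin{lem}\label{amice}
Suppose that the smooth part of $\rho$ is an irreducible principal series. For one ordering of its characters, the map to $\hat\rho$ from the functions supported in the big cell extends to a continuous map $C_c^{\rm la}(\QQ_p)\to\hat\rho$, equivariant for the upper Borel subgroup.
\end{lem}
\begin{proof}
Let $n+1$ be the dimension of the algebraic part. The functions in question are locally polynomial of degree at most $n$, with action $\mat t\beta01\phi(x)=\omega(t)\phi((x-\beta)/t)$ for a character $\omega$. Since the central character is unitary, the two possible values of $h=v_p(\omega(p))$ have sum $n+1$. Choose $h<n+1$. By unitarity, the image of $((x-\beta)/p^j)^i\ch(\beta+p^j\ZZ_p)$ has norm $O(p^{jh})$ for $i\le n$. The theorem of Amice--V\'elu and Vishik \cite{Co1} gives a unique extension of order $h$ to locally analytic functions. Uniqueness gives equivariance.
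\end{proof}

\section{Local formula for norm relations}\label{sec:local}

\subsection{Formula for tame norm relations}
Let $\ell\ne p$, $K=G(\ZZ_\ell)$ and $K'=\{g\in K:\mu(g)\equiv1\bmod\ell\}$. Let $\cP_{\ell,j}$ be the spherical Hecke operator whose eigenvalue on $\rho^\vee$ is the coefficient of $\ell^{-js}$ in $L(s,\rho)^{-1}$, for every unramified $\rho$. It is supported where both multipliers have valuation $-j$. It has coefficients in $\ZZ[1/\ell]$, because the half powers of $\ell$ in the two Satake isomorphisms cancel. Put $\cP_\ell=\sum_{j=0}^8\cP_{\ell,j}$.

\begin{thm}\label{tame}
There is $\Phi_{1,\ell}\in C_c^\infty(X(\QQ_\ell),\ZZ[1/\ell])^{K'}$ with $\Tr_{K'}^K\Phi_{1,\ell}=\cP_\ell\Phi_{0,\ell}$.
\end{thm}
\begin{proof}
Let $n(y_1,y_2)\in G_1$ be the element with first row $(1,y_1,y_2,0)$ in the unipotent radical of the stabilizer of $\langle e_1\rangle$. Let $n'(y_3)=\mat1{y_3}01\in G_2$. Their products represent $N_H\backslash N_G$, and
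\begin{equation}\label{conj}
m(h)n(y)m(h)^{-1}=n(\det h\cdot yh^{-1}).
\end{equation}
Fix an additive character $\Psi$ of conductor $\ZZ_\ell$. Let $\Psi_G$ be the generic character of $N_G$ which is trivial on $N_H$ and has value $\Psi(y_1-y_3)$ on these products. Let $\cW=\cW_1\cW_2$ be the normalized spherical Whittaker function of an unramified principal series $\rho$. For $K$-invariant $\Phi$, set
\[
Z(\Phi,s)=\int_{N_H\backslash G}\Phi(x_0g)\cW(g)|\mu(g)|^s\,dg.
\]
Groups of integral points have volume $1$. By the Iwasawa decomposition of $H$, the integral is a finite sum of integrals over elements $z\cdot m(\diag(x,y))$ with $z$ central. The supports of $\Phi$ and $\cW$ bound $|z|$, $|y|$ and $|x/y|$ from above, and $\mu=z^2y^2(x/y)$. Thus $Z$ is a Laurent series in $\ell^{-s}$ whose coefficients are finite sums. The unramified computation of Novodvorsky's integral \cite[\S7.2]{HJS} says that $Z(\Phi_{0,\ell},s)=L(s,\rho)$. So $Z(\cP_\ell\Phi_{0,\ell},s)=1$.

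\emph{Step 1: if $Z(\Phi,s)=0$ for all $\rho$, then $\Phi=0$.} By the Casselman--Shalika formula and linear independence of characters,
\[
\int\Phi(x_0n(y_1,y_2)n'(y_3)g)\Psi(y_1-y_3)\,dy=0\qquad\text{for all }g.
\]
Replacing $g$ by $m(\diag(x,1))g$ replaces the character by $\Psi(y_1-xy_3)$, for any $x\ne0$. The integrand has compact support, since unipotent orbits in $X$ are closed. Fourier inversion in $y_3$ gives $\int\Phi(x_0n(y)g)\Psi(y_1)\,dy=0$ for all $g$. Now replace $g$ by $m(h)g$. By \eqref{conj}, this gives every nontrivial character of $\QQ_\ell^2$. Hence $\Phi(x_0g)=0$, and $\Phi=0$ by density.

\emph{Step 2: a function with zeta integral $1$.} In $\ZZ[1/\ell][G(\QQ_\ell)]$, write
\[
\sum_ga_g\,g=\Bigl(\ell^{-2}\sum_{j=0}^{\ell^2-1}n(0,j/\ell^2)\Bigr)\bigl(1-n(1/\ell,0)\bigr)\bigl(1-n'(1/\ell)\bigr).
\]
Let $\Phi'=\sum a_g\Vol_Q(Q\cap gK'g^{-1})\ch(x_0gK')$, using the left Haar measure of $Q$. Its trace is given by the same formula with $K$ in place of $K'$. Therefore
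\[
Z(\Tr\Phi',s)=\int_{n'(\QQ_\ell)\backslash\GL_2(\QQ_\ell)}\sum_ga_g\cW(m(h)g)\,|\det h|^{s-1}\,dh.
\]
By \eqref{conj}, the sum equals
\[
\ch(\ell^2\ZZ_\ell)(h_{21})\,\bigl(1-\Psi(h_{22}/\ell)\bigr)\,\cW_1(m(h))\,\bigl(\cW_2(h)-\cW_2(hn'(1/\ell))\bigr).
\]
Also $\cW_1(m(h))=0$ unless $h_{22}\in\ZZ_\ell$. So we may take $h=\diag(x,y)\mat10{y'}1$ with $y\in\ZZ_\ell^\times$ and $y'\in\ell^2\ZZ_\ell$. The last factor is then $(1-\Psi(-x/y\ell))\cW_2(h)$, which vanishes unless $x\in\ZZ_\ell^\times$. The average of $1-\Psi(x/\ell)$ over $\ZZ_\ell^\times$ is $\ell/(\ell-1)$. Thus
\[
Z(\Tr\Phi',s)=\frac1{\ell(\ell+1)}\cdot\frac{\ell^2}{(\ell-1)^2}.
\]
Take $\Phi_{1,\ell}=\ell^{-1}(\ell-1)^2(\ell+1)\Phi'$. Step 1 gives the required identity. The prime-to-$\ell$ part of $\#Q(\FF_\ell)$ is $(\ell-1)^2(\ell+1)$, so this factor multiplies the volume of every compact open subgroup of $Q$ into $\ZZ[1/\ell]$.
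\end{proof}

\subsection{Formula for wild norm relations}\label{sec:wild}
Put $S_n=\{[t,\beta]:t\in\Gamma,\ \beta\in p^{-n}\ZZ_p\}$ and $\sfs=[p,0]$, so that $\sfs S_n\sfs^{-1}=S_{n-1}$. For a smooth $\cO$-torsion representation $A$ of $\bigcup_nS_n$, define
\[
\sH^i(A)=\varinjlim_nH^i(S_n,A),
\]
along corestriction. These groups form a $\delta$-functor. If $\sfs$ also acts on $A$, it induces an automorphism of $\sH^i(A)$. In that case $\sH^i(A)=H^i(S_0,A)[U^{-1}]$, where $U=\cores\circ\,\sfs$.

\begin{prop}\label{modp}
Let $A_1,A_2$ be smooth finite length $\FF$-representations of $L_1$ and $G_2$ with central characters. Then $\sH^0(A_1\otimes A_2)$ is finitely generated over $\FF[\sfs^{\pm1}]$, and $\sH^1(A_1\otimes A_2)$ is finite.
\end{prop}
\begin{proof}
Both properties are stable under extensions of $S$-modules, and we may enlarge $\FF$. By \cite[\S\S2.1--2.2]{Be2}, each $A_i$ has a finite $S$-stable filtration whose pieces are characters or modules $\Omega_i=(\varprojlim_\psi D_i^\natural)^*$. Here $D_i^\natural$ is a $(\psi,\Gamma)$-stable $\FF[[\sX]]$-lattice, with $\psi$ surjective, in an \'etale $(\varphi,\Gamma)$-module $D_i$ over $\FF((\sX))$. The element $[1,1]$ acts through $1+\sX$, and $\sfs$ acts by the transpose of $\psi$. Twists by characters of $S$ are absorbed in $D_i$.

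The subspace $\Omega_i^+=(D_i^\natural)^*$ is injective for the group $[1,\ZZ_p]$, and $\Omega_i=\bigcup_n\sfs^{-n}\Omega_i^+$. After inverting $U$, we may therefore replace $\Omega_i$ by $\Omega_i^+$. If one of the two pieces is a character, the cohomology of $[1,\ZZ_p]$ is finite, and we are done.

For $\Omega_1^+\otimes\Omega_2^+$, that cohomology lies in degree $0$. After applying $-1\in\ZZ_p^\times$ to the second factor, it is dual to the lattice $\cL=D_1^\natural\otimes_{\FF[[\sX]]}D_2^\natural$. The transpose of $U$ is
\[
x\otimes y\longmapsto\sum_{j=0}^{p-1}\psi((1+\sX)^{-j}x)\otimes\psi((1+\sX)^jy),
\]
which is the operator $\psi$ of $D_1\otimes D_2$. By residue duality, $\cL^*=D/D'$. Here $D$ is the Tate dual of $D_1\otimes D_2$, $D'$ is a $(\varphi,\Gamma)$-stable lattice, and $U=\varphi$.

The group $H^1(\Gamma,D/D')$ is dual to $\cL^\Gamma$. This is finite because $\FF((\sX))^\Gamma=\FF$.

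For $H^0$ we use two standard facts \cite{CC,Co2}. First, $\gamma-1$ has a continuous inverse on $D^{\psi=0}$. Second, there is a lattice $D^\sharp$ into which $\psi^n$ maps any given lattice for all large $n$. Let $x\in D$ satisfy $(\gamma-1)x\in D'$, and write
\[
x=\sum_{j<n}\varphi^j(x_j)+\varphi^n(\psi^nx),\qquad x_j=(1-\varphi\psi)\psi^jx\in D^{\psi=0}.
\]
The elements $(\gamma-1)x_j$ lie in the bounded set $\bigcup_j(1-\varphi\psi)\psi^j(D')$. So the $x_j$ lie in a lattice $D''\supset D'+D^\sharp$ which is independent of $x$ and $j$. Taking $n$ large gives $(D/D')^\Gamma\subset\FF[\varphi]\cdot(D''/D')$. Since $D''/D'$ is finite and $\FF[\varphi]$ is noetherian, the result follows.
\end{proof}

Let $\tau_i^\alg\to\hat\tau_i$ be maps with dense image to admissible unitary Banach representations, with unit balls $\Theta_i$. Put $\Theta=\Theta_1\otimes\Theta_2$. For a finite $\Lambda$-module $B$, let $S_n$ act on $B$ through $\mu$, and let $\sfs$ act trivially on $B$. The functor $B\mapsto\sH^0(\Theta\otimes B)$ is left exact. So there is a compact $\Lambda$-module $\cD$, with an automorphism $\sfs$, such that
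\[
\sH^0(\Theta\otimes B)=\Hom_\Lambda(\cD,B).
\]
Homomorphisms out of compact modules are always continuous. Put
\[
\cV=\Hom_\Lambda(\cD,\Lambda)=\varprojlim_j\sH^0(\Theta\otimes\Lambda/\fm^j).
\]
These constructions commute with finite extensions of $E$.

\begin{thm}\label{wild}\hfill
\begin{enumerate}
\item $\cV$ is finitely generated over the $\fm$-adic completion of $\Lambda[\sfs^{\pm1}]$.
\item Let $(f)$ be the kernel of a character $\eta\colon\Lambda\to\cO$. There is a nonzero polynomial $R_\eta$ such that $R_\eta(\sfs)v$ lifts to $\cV[1/p]$ for every $v\in\Hom_\Lambda(\cD,\Lambda/f)[1/p]$. As $\eta$ and $E$ vary, $R_\eta=1$ with finitely many exceptions.
\item Suppose that $\Pi$ is unramified at $p$, and order the characters as in Lemma \ref{amice}. Then every $v$ represented by a vector of $(\overline W\otimes\tau^\circ\otimes\eta)^{S_n}$ lifts to $\cV[1/p]$.
\end{enumerate}
\end{thm}
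\begin{proof}
Embedding $\FF$ in an injective discrete $\Lambda$-module shows that $\Ext^1_\Lambda(\cD,\FF)$ injects into $\sH^1(\Theta/\varpi)$. This group is finite by Lemma \ref{length} and Proposition \ref{modp}. Hence the kernel $\mathcal K$ of a projective cover $\prod_{i\in I}\Lambda\to\cD$ is finitely generated.

The coordinate functions generate a submodule of the noetherian module $\Hom_\Lambda(\mathcal K,\Lambda)$, so those indexed by a finite set $I_0$ already generate it. Subtract combinations of these from the remaining coordinates, so that the latter vanish on $\mathcal K$. This is a continuous change of coordinates, and it gives
\begin{equation}\label{split}
\cD\cong\cD_0\times\prod_{I\setminus I_0}\Lambda,\qquad\cD_0\text{ finitely generated over }\Lambda.
\end{equation}

(1) By \eqref{split}, $\cV$ is $\fm$-adically complete, and $\cV/\fm\cV\to\sH^0(\Theta/\varpi)$ has finite kernel. Apply Proposition \ref{modp} and Nakayama's lemma.

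(2) Let $\cD_f\subset\cD_0$ be the $f$-power torsion submodule of $\cD$. It is stable under $\sfs$ and finite over $\cO$. Also $\cD_f[1/p]=0$ for all but finitely many $\eta$. The localization of $\cD_0/\cD_f$ at $(f)$ is free. So by \eqref{split}, any $v$ which kills $\cD_f$ lifts to $\cV[1/p]$. Take for $R_\eta$ the characteristic polynomial of $\sfs$ on $\cD_f[1/p]$.

(3) The vector $v$ is a locally polynomial function with compact support in $\{x\ne y\}$. Fix $j\ge1$. The ratio of the tautological character $\Gamma\to(\Lambda/f^j)^\times$ to $\eta$ extends to a locally analytic character $\omega$ of $\QQ_p^\times$ with $\omega\equiv1\bmod f$. With the sign as in $\mu[t,\beta]=t^{\pm1}$, the function $v(x,y)\,\omega(x-y)^{\pm1}$ is $S_n$-invariant with coefficients in $(\Lambda/f^j)[1/p]$. By Lemma \ref{amice} it gives a vector of $\hat\tau_1\hot\hat\tau_2\otimes\Lambda/f^j$. Thus $v$ lifts to $\Hom_\Lambda(\cD,\Lambda/f^j)[1/p]$ for every $j$. It therefore kills $\cD_f$, and it lifts as in (2).
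\end{proof}

\section{Ordinary cohomology}\label{sec:ord}

\subsection{Descent to the mirabolic subgroup}
Fix a tame level $K^p=K_1^p\times K_2^p$. Cohomology at a compact level in $G(\QQ_p)$ which is not open means the direct limit over the open levels containing it. For compact open $J\subset L$ and a finite $\cO[J]$-module $B$, put
\[
H^i_N(J,B)=\varinjlim_{N'}H^i(\overline Y(K^pN'J),B(3)).
\]
Here $N'$ runs over increasing compact open subgroups of $N$ normalized by $J$, and the transition maps are traces. These groups have pullbacks and traces in $J$, and translations by all of $L$.

Let $z\in L$ be central and strictly contracting on $N$. Choose compact open subgroups $N_0\subset N$ and $\overline N_0$ of the opposite radical, normalized by $J$ and contracted by $z$ and $z^{-1}$ respectively. For large $j$, the set $K_j=z^{-j}\overline N_0z^jJN_0$ is a group. The operator $U_z=\Tr\circ z$ at level $K_{j+1}$ factors through level $K_j$. Hence
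\begin{equation}\label{hida}
H^i_N(J,B)=H^i(\overline Y(K^pN_0J),B(3))[U_z^{-1}]=H^i(\overline Y(K^pK_j),B(3))[U_z^{-1}],
\end{equation}
and this group is finite. For compact $C\subset L$, put
\[
\cH^i(C)=\varprojlim_{J\supset C,\ n}H_N^i(J,\cO/\varpi^n),
\]
along traces. Let $\cH_1^i$ be the analogue of $\cH^i(1)$ for $Y_1$. Let $\cH_2=\varprojlim_{J_2}H^1(\overline Y_2(K_2^pJ_2),\cO)$.

\begin{lem}\label{descent}\hfill
\begin{enumerate}
\item $\cH_1^i$ and $\cH_2$ are finitely generated over the Iwasawa algebras of compact open subgroups of $L_1$ and $G_2$.
\item Let $C\subset L$ be a pro-$p$ group which maps injectively into a Borel subgroup of $G_2$. Then $H_j(C,B\hot\cH_2)=0$ for $j>0$ and every profinite $\cO[C]$-module $B$. Moreover
\[
\cH^i(C)=(\cH_1^{i-1}\hot\cH_2)_C.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Dualize the Hochschild--Serre sequences for compactly supported cohomology of finite Galois covers. They commute with pullback and trace, so they pass to $H_N^i$. By \eqref{hida} they then pass to the inverse limit. We obtain
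\[
H_j(C,\cH^i(1))\Longrightarrow\cH^{i-j}(C),
\]
and the analogues for each factor and for $\FF$-coefficients.

For (1), take $C$ open and pro-$p$. The abutment is finite over $\cO$, and so is the homology of any finitely generated $\cO[[C]]$-module. Use descending induction on $i$ and Nakayama's lemma.

For (2), note that $\overline Y_2$ is affine, and that the trace on $H^0$ multiplies by the degree of a geometrically connected cover. If $C$ lies in a Borel subgroup, these degrees tend $p$-adically to $0$ as $J_2$ shrinks to $C$. So only $H^1$ survives in the limit. Applying this both to $C$ and to the trivial group gives $H_j(C,\cH_2/\varpi)=0$ for $j>0$. Since $\cH_2$ is $\cO$-flat, d\'evissage and passage to the limit give the vanishing for all $B$. The cohomology of $\overline Y_2$ is free, so the K\"unneth formula gives $\cH^i(1)=\cH_1^{i-1}\hot\cH_2$. The spectral sequence therefore degenerates.
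\end{proof}

\subsection{Killing geometric classes}
The representation $V_2$ is absolutely irreducible, so its restriction to $\Gal(\overline\QQ/\QQ^{\rm ab})$ is semisimple and nontrivial. Choose $\alpha_0$ in this group with $t_0=\mathrm{tr}(\alpha_0\mid V_2)-2\ne0$. Choose distinct primes $q_j$ whose geometric Frobenius elements tend to $\alpha_0$, and a nonprincipal ultrafilter on the indices.

Let $T_q$ be the Hecke operator of $\diag(q,1)\in G_2$. It is a finite flat correspondence on the integral models, so it acts on their finite cohomology groups. On each of these groups, and on geometric cohomology, define
\[
\ft=\lim_j\,(T_{q_j}-2)
\]
along the ultrafilter. This operator commutes with pullbacks, traces and translations. It acts by $t_0$ on the target of $\pr_2$.

\begin{lem}\label{kill}
If $C$ is a compact open subgroup of some $S_n$, then $\ft$ kills the Galois invariants of $\cH^5(C)$.
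\end{lem}
\begin{proof}
The closed Hecke algebra $\mathbb T$ of $\cH_2$ carries a continuous two dimensional pseudo-representation $(\mathsf T,\mathsf D)$ with $\mathsf T(\Frob_q^{-1})=T_q$. So $\ft=\mathsf T(\alpha_0)-2$ on $\cH_2$. Galois elements $\alpha,\alpha'$ satisfy
\begin{gather*}
\alpha^2-\mathsf T(\alpha)\alpha+\mathsf D(\alpha)=0,\\
\alpha\alpha'+\alpha'\alpha-\mathsf T(\alpha)\alpha'-\mathsf T(\alpha')\alpha+\mathsf T(\alpha)\mathsf T(\alpha')-\mathsf T(\alpha\alpha')=0
\end{gather*}
on $\cH_2$. Indeed, at finite level $H^1$ is torsion free. After inverting $p$, it is a sum of the Galois representations of cusp forms and of characters occurring in those of Eisenstein series.

By Lemma \ref{descent}, $\cH^5(C)$ is the limit of the modules $\mathcal X=(B\otimes\cH_2)_C$, where $B$ runs over finite quotients of $\cH_1^4$ stable under $C$ and the Galois group. A Galois invariant element of $\mathcal X$ is fixed by an open normal subgroup $\mathcal G$ acting on $\cH_2$ alone. From now on we use only this action. Put $\mathcal X'=\mathcal X^{\mathcal G}$.

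The character $\mathsf D$ is $\varepsilon^{-1}$ times the action of the center of $G_2$. So we can choose $\alpha\in\mathcal G$ such that $\mathsf D(\alpha)$ acts on $\mathcal X$ as a central element $z\ne1$ of $1+p^2\ZZ_p$. The operator $z-1$ is injective on $\mathcal X$, because its kernel is a quotient of $H_1(C\times z^{\ZZ_p},B\otimes\cH_2)=0$.

On $\mathcal X'$ we have $\alpha=1$. The first identity gives $\mathsf T(\alpha)-2=z-1$. The second then shows that $(z-1)\alpha'$ acts by an element of $\mathbb T$, for every $\alpha'$. Hence the Galois action on $\mathcal X'$ is abelian, and $\alpha_0$ acts trivially. Since $\mathsf D(\alpha_0)=1$, the first identity gives $\mathsf T(\alpha_0)=2$ on $\mathcal X'$.
\end{proof}

\subsection{Locally algebraic vectors}
Fix $\xi^p=\xi_1^p\otimes\xi_2^p\in(\pi^p)^{K^p}$, spherical outside $\Sigma$, and pair with it after applying $\pr_i$. We first work on $Y_1$. Put $H_N^3(J,\overline W_1)=E\otimes\varprojlim_nH_N^3(J,\overline\cL/\varpi^n)$, for a $J$-stable lattice $\overline\cL\subset\overline W_1$.

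\begin{lem}\label{control}
The projection $\mathsf J(H^3(\overline Y_1,W_1(3)))^J\to V_1\otimes(\tau_1^\vee)^J$ factors uniquely through the map to $H_N^3(J,\overline W_1)$ induced by $W_1\to\overline W_1$.
\end{lem}
\begin{proof}
Rescale the action of $z$ on $W_1$ so that it is trivial on $\overline W_1$. It is then topologically nilpotent on the kernel of $W_1\to\overline W_1$. Choose a lattice $\cL$ stable under $z$ and $K_j$, with image $\overline\cL$. Modulo $\varpi^n$, the operator $U_z$ is nilpotent on the cohomology at level $N_0J$ of the kernel of $\cL\to\overline\cL$. By the argument for \eqref{hida}, $H_N^3(J,\overline W_1)$ is thus the slope zero quotient of $H^3(\overline Y_1(K_1^pK_j),W_1(3))$. By definition $\tau_1^\vee$ has slope zero.
\end{proof}

We denote the resulting projection again by $\pr_1$. For $h=(h_{J'})\in\cH_1^3$ and $w\in\overline W_1$, let
\[
\mom_J(h\otimes w)=\lim_{J'\to1}\Tr_{J'}^J(h_{J'}\cup w)\in H^3_N(J,\overline W_1).
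\]
For $\xi\in\tau_1^J$, define
\begin{equation}\label{pair}
\langle h,w\otimes\xi\rangle=\Vol(J)^{-1}\bigl\langle\pr_1\mom_J(h\otimes w),\xi\bigr\rangle\in V_1.
\end{equation}
Moments commute with traces and translations. So this pairing is independent of $J$ and is $L_1$-invariant. It gives an equivariant map $\tau_1^\alg\to\Hom_\cO(\cH_1^3,V_1)$. The target is an admissible unitary Banach representation by Lemma \ref{descent}(1).

Let $\hat\tau_1$ be the closure of the image, and put $\Theta_1=\hat\tau_1\cap\Hom_\cO(\cH_1^3,T_1)$. Define $\hat\tau_2$ and $\Theta_2\subset\Hom_\cO(\cH_2,T_2)$ in the same way, with $N=1$. By continuity, the elements of $\Theta_i$ are Galois equivariant, and they factor through the eigensystem of $\pi_i^\vee$ outside $\Sigma\cup\{p\}$. From now on we apply Section \ref{sec:wild} to these $\Theta_i$.

\section{Euler system elements and their norm relations}\label{sec:ES}
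Fix $\Phi_\Sigma\in C_c^\infty(X(\QQ_\Sigma),\ZZ)$. Take $K^p$ hyperspecial outside $\Sigma$, neat, and fixing $\Phi_\Sigma$ and $\xi^p$. Let $K^p(M)\subset K^p$ be the subgroup where $\mu\equiv1\bmod M$. Put
\[
\Phi_M=\Phi_\Sigma\otimes\bigotimes_{\ell\mid M}\Phi_{1,\ell}\otimes\bigotimes_{\ell\nmid Mp,\ \ell\notin\Sigma}\Phi_{0,\ell}.
\]
We write $\cH_2(M)$ for $\cH_2$ at tame level $K^p(M)$. The lattices $\Theta_i$ are always those of level $K^p$.

\subsection{Definition of Euler system elements}
Let $C$ be a compact open subgroup of some $S_n$. For compact open $J\subset L$ with $J\cap S=C$, the set $x_0N'J$ is compact and open in $X^\bullet$. Consider
\[
c_{M,J}=\Symbl(\Phi_M\otimes\ch(x_0N'J)).
\]
The stabilizer of $x_0$ in $N'J$ is $C$, whatever $N'$ and $J$ are. By Lemma \ref{mackey}, these classes are therefore compatible with traces in both $N'$ and $J$. They define an element $c_{M,C}$ of the analogue of $\cH^5(C)$ for absolute cohomology. Its pullback to a smaller open $C'\subset C$ is $c_{M,C'}$. Since $x_0\sfs=x_0$, its translate by $\sfs$ is $c_{M,\sfs C\sfs^{-1}}$.

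By Lemma \ref{kill}, the geometric image of $\ft c_{M,C}$ is zero. The Hochschild--Serre edge map and Lemma \ref{descent} then give
\[
\zeta_{M,C}\in H^1\bigl(\QQ,(\cH_1^3\hot\cH_2(M))_C\bigr).
\]

Let $B$ be a finite $\Lambda_M$-module. An element $\mathsf b\in B$ is a section of the sheaf $B$ at tame level $K^p(M)$ and deep enough level at $p$. Define a pairing with values in $T\otimes B$ by
\[
\{h_1\otimes h_2,\ v_1\otimes v_2\otimes\mathsf b\}=\langle h_1,v_1\rangle\otimes\bigl\langle\Tr_{K^p(M)}^{K^p}(h_2\cup\mathsf b),v_2\bigr\rangle .
\]
It is Galois equivariant in $h_1\otimes h_2$. It is also $L$-invariant, with $L$ acting on $\mathsf b$ through $\mu$. No denominator depending on $M$ occurs. For $v\in(\Theta\otimes B)^C$, put
\[
\bz_M(v)=\{\zeta_{M,C},v\}\in H^1(\QQ,T\otimes B).
\]
Pullback in $C$ is adjoint to the trace on $v$. So $\bz_M$ is defined on $\sH^0(\Theta\otimes B)$, functorially in $B$. Taking $B=\Lambda_M/\fm^j\Lambda_M$ gives a $\Lambda$-linear map
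\[
\bz_M\colon\cV\to H^1(\QQ,T\otimes\Lambda_M).
\]
Let $u=[\Frob_p]\in\Delta_M$; this is the image of $p\in\QQ_p^\times$ in $\Lambda_M$. Since $\mu(\sfs)=p^{\pm1}$, invariance of the pairing under $\sfs$ gives
\begin{equation}\label{frob}
\bz_M(\sfs v)=u^{\mp1}\bz_M(v).
\end{equation}
The same formula holds for vectors with coefficients in a quotient of $\Lambda$.

\begin{defn}
Let $v_1,\dots,v_d$ be generators of $\cV$ as in Theorem \ref{wild}(1). Define $z^{[i,r]}_{Mp^m}$ to be the image of $\bz_M(v_i)$ under the map
\[
\Lambda_M\to\cO(-a-r)[\Gal(\QQ(\mu_{Mp^m})/\QQ)],\qquad[\sigma]\mapsto\varepsilon(\sigma)^{-a-r}[\sigma],
\]
followed by Shapiro's lemma. Note that $T(-a-r)=T_\Pi^*(2-k_2-r)$.
\end{defn}

\subsection{Norm relations}
\begin{proof}[Proof of part (1) of the Main Theorem]
The wild relation and the statement on twists hold by construction.

For the tame relation, regard a finite $\Lambda_M$-module $B$ as a $\Lambda_{\ell M}$-module. By the projection formula, Lemma \ref{mackey} and Theorem \ref{tame},
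\[
\bz_{\ell M}(v)=\{\Tr\zeta_{\ell M,C},v\}=\{\cP_\ell\zeta_{M,C},v\}.
\]
On the support of $\cP_{\ell,j}$ the valuation of $\mu$ is $-j$, so
\[
(\cP_{\ell,j}h)\cup\mathsf b=\cP_{\ell,j}\bigl(h\cup[\Frob_\ell]^j\mathsf b\bigr).
\]
The eigenvalue of $\cP_{\ell,j}$ on $\pi_\ell^\vee$ is the coefficient of $x^j$ in $P_\ell(\ell^{-2}x)$. Hence $\bz_{\ell M}(v)$ maps to $P_\ell(\ell^{-2}[\Frob_\ell])\bz_M(v)$. After twisting and Shapiro's lemma, the factor is $P_\ell(\ell^{-2-a-r}\sigma_\ell^{-1})$. Finally $-2-a-r=1-k_2-r$.
\end{proof}

\subsection{Comparison with the motivic classes}
Fix $r$ and $\chi$, and enlarge $E$ to contain the values of $\chi$. Put $\eta=\chi\varepsilon^{-a-r}$ and $B_M=\eta\otimes\cO[\Delta_M]$. This is a quotient of $\Lambda_M$, and the specialization $z_M^{[i,r]}(\chi)$ is the image of $\bz_M(v_i)$ in $H^1(\QQ,V\otimes B_M)$.

\begin{defn}\label{def:mot}
Let $\Phi_p\in C_c^\infty(X(\QQ_p))$, supported in $X^\bullet$ if $\kappa=0$. For small $K_p$, the map $\mu^{a+r}\to B_M[1/p]$, $1\mapsto1$, is $K^p(M)K_p$-equivariant. Apply it to $\Symbl^{[r]}(\Phi_M\otimes\Phi_p)$, and take the trace to level $K^pK_p$. Then localize at the eigensystem of $\pi^\vee$, apply the Hochschild--Serre edge map and $\pr_1\otimes\pr_2$, and pair with $\xi^p$. The result is
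\[
\fz_M(\Phi_p)\in\pi_p^\vee\otimes H^1(\QQ,V\otimes B_M).
\]
A \emph{test datum} is a pair $\delta=(\Phi_p,\xi_p)$ with $\xi_p\in\pi_p$. We put $z_M^\mot(r,\chi,\delta)=\langle\fz_M(\Phi_p),\xi_p\rangle$.
\end{defn}

This is the procedure of \cite[\S8.3]{HJS}, with arbitrary data at $p$ and with the data of Theorem \ref{tame} at the primes dividing $M$.

Let $w_r\in\overline W$ be the image of $F_r(x_0)$. The group $S$ acts on it by $\mu^{-a-r}$.

\begin{prop}\label{compare}
Let $\xi\in\tau$. Let $J=J_1\times J_2$ be small enough to fix $\xi$ and to kill $\chi\circ\mu$, with $C=J\cap S\subset S_0$. Then $v=w_r\otimes\xi\otimes1$ is a $C$-invariant vector of $\overline W\otimes\tau\otimes\eta$, and for every $M$,
\[
t_0\,\langle\fz_M(\ch(x_0N'J)),\xi\rangle=\Vol(J)\,\bz_M(v).
\]
\end{prop}
\begin{proof}
The character $\eta\circ\mu$ equals $\mu^{a+r}$ on $J$, which gives the invariance. By Lemma \ref{kings}, $\fz_M(\ch(x_0N'J))$ is obtained from
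\[
y=\Symbl(\Phi_M\otimes\ch(x_0N'J)F_r\otimes1),
\]
with coefficients in $W\otimes B_M$. Since $\alpha_0$ acts trivially on $B_M$, the operator $\ft$ commutes with the change of coefficients and with the trace to $K^p$. Replacing $y$ by $\ft y$ therefore multiplies the result by $t_0$.

By Lemma \ref{control}, the projection to $\tau^\vee$ may be computed after applying $W\to\overline W$ at level $N'J$. Scale $F_r$ to be integral on $x_0N'J$, and work modulo $\varpi^n$. For a small open $J'$ with $C\subset J'\subset J$, the image of $\ch(x_0N'J)F_r\otimes1$ is
\[
\Tr_{N'J'}^{N'J}\bigl(\ch(x_0N'J')\otimes w_r\otimes1\bigr).
\]
Indeed, both functions are equivariant, are supported on $x_0N'J$, and agree at $x_0$. So the image of $\ft y$ is $\Tr_{J'}^J(\ft c_{M,J'}\cup(w_r\otimes1))$.

This class is geometrically trivial, and the edge map commutes with Hecke operators, traces and cup products with sections. So localization does not change its projection. In the limit over $n$, its image under the edge map is $\mom_J(\zeta_{M,C}\otimes w_r\otimes1)$. By the K\"unneth formula and \eqref{pair}, projecting this and pairing with $\xi$ gives $\Vol(J)\{\zeta_{M,C},v\}$.
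\end{proof}

\begin{proof}[Proof of parts (2) and (3) of the Main Theorem]
Let $\cN=\prod_MH^1(\QQ,V\otimes B_M)$, and let $\cN_0\subset\cN$ be the image of $\cV[1/p]$ under $(\bz_M)_M$. By \eqref{frob}, $\cN_0$ is an $E[u^{\pm1}]$-submodule. By Theorem \ref{wild}(1), each of its elements has the form
\[
\Bigl(\sum_iA_i(u)z_M^{[i,r]}(\chi)\Bigr)_M,
\]
where the $A_i$ are Laurent series whose coefficients tend to $0$. Recall that $u$ acts as $\sigma_p^{-1}$.

An element $g\in G(\QQ_p)$ multiplies the map $\mu^{a+r}\to B_M[1/p]$ by the character defining $\bth$. Hence $(\fz_M)_M$ is an equivariant map $\fz\colon C_c^\infty(X)\otimes\bth\to\pi_p^\vee\otimes\cN$. By Proposition \ref{compare}, the values of the associated map $\lambda$ on $\tau$ have the form $(\bz_M(v))_M$, with $v\in\Hom_\Lambda(\cD,\Lambda/f)[1/p]$.

Theorem \ref{wild}(2) and \eqref{frob} show that $R_\eta(u^{\mp1})\lambda$ takes values in $\cN_0$. Apply Proposition \ref{orbits}(1) to $R_\eta(u^{\mp1})\fz$, with coefficients in $\cN/\cN_0$. We find that $\cE'(u)R_\eta(u^{\mp1})\fz$ takes values in $\pi_p^\vee\otimes\cN_0$. Multiply this factor by a power of $u$ to obtain a polynomial $\cE_{r,\chi}$. This proves (2). Both $\cE'$ and $R_\eta$ equal $1$ for all but finitely many $\chi$.

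Finally, suppose that $\Pi$ is unramified at $p$ and that $\kappa=k_1-k_2+k-2-2r>0$. For $\xi\in\tau^\circ$, the trace to $S_0$ of $w_r\otimes\xi\otimes1$ lies in $\overline W\otimes\tau^\circ\otimes\eta$. So $\lambda(\tau^\circ)\subset\cN_0$ by Theorem \ref{wild}(3). For the finitely many remaining $\chi$, Proposition \ref{orbits}(2) therefore allows us to take $\cE_{r,\chi}=\cE''$, which vanishes at no root of unity.
\end{proof}

\end{document}
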